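\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{clm}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NP}{\mathtt{NP}}
\newcommand{\PP}{\mathtt{P}}
\newcommand{\QP}{\mathtt{QP}}
\newcommand{\calI}{\mathcal{I}}

\begin{document}
\title{Optimal Hardness of Approximation of Multi-LCS\\ from Binary to Near-Linear Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Multi-LCS problem asks for a longest common subsequence (LCS) of arbitrarily many strings of length $n$. Over $q$ letters, the best repetition of a single letter is a $1/q$-approximation. Bhangale, Chakraborty and Kumar [APPROX'20] showed under the Exponential Time Hypothesis (ETH) that some factor $n^{-o(1)}$ cannot be achieved over some alphabet of size $n^{o(1)}$.

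We show that the factor $1/q$ is optimal, including its leading constant, for every alphabet size $2\le q\le n/2^{\log^{\alpha}n}$, where $\alpha>0$ is an arbitrarily small constant. Unless $\NP$ has quasi-polynomial time algorithms, no polynomial time algorithm can tell an LCS of length $(1-o(1))n$ from one of length $(1+o(1))n/q$. Under ETH the range extends to $q\le n/2^{(\log\log n)^{O(1)}}$. The factor $1/q$ is known not to be optimal once $q=\omega(n/\log n)$. Assuming only $\PP\ne\NP$, we rule out the factor $(1+\varepsilon)/q$ for every fixed $q$, and the factor $q^{-1+\varepsilon}$ for every $2\le q\le n$. All our reductions are deterministic.
\end{abstract}

\section{Introduction}
The length of a \emph{longest common subsequence} (LCS) is a basic measure of similarity between strings. When the number of strings is part of the input, the problem of computing it is called \emph{Multi-LCS}. It is $\NP$-hard already over two letters~\cite{Mai78}, so one asks for approximations. A $c$-approximation is a common subsequence whose length is at least $c$ times the optimum. Over $q$ letters there is a trivial $1/q$-approximation, because some letter makes up a $1/q$ fraction of an optimal solution. This paper asks whether a polynomial time algorithm can do better.

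For strings of length $n$ over $\Omega(n)$ letters, the reduction of Jiang and Li~\cite{JL95} and the clique hardness of Zuckerman~\cite{Zuc07} show that the factor $n^{-1+\varepsilon}$ is $\NP$-hard to achieve. Jiang and Li conjectured that the binary problem is {\tt MAX-SNP}-hard. Bhangale, Chakraborty and Kumar~\cite{BCK20} reached subpolynomial alphabets. They proved that, under the Exponential Time Hypothesis (ETH), there is a growing $f(n)=n^{o(1)}$ such that the factor $1/f(n)$ cannot be achieved over an alphabet of size $n^{o(1)}$. Their alphabet is at least polynomially larger than $f(n)$, and their reduction gives nothing for fixed alphabets.

We determine the best possible factor, up to $1+o(1)$, for nearly all alphabet sizes. Write $\QP=\mathtt{DTIME}(2^{(\log n)^{O(1)}})$. Alphabet sizes $q=q(n)$ are always assumed to be computable in time $n^{O(1)}$.

\begin{theorem}\label{thm:main}
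For every constant $\alpha\in(0,1)$ there is a $c>0$ for which the following holds. Let $2\le q(n)\le n/2^{\log^\alpha n}$ and $\varepsilon=\log^{-c}n$. Unless $\NP\subseteq\QP$, no polynomial time algorithm, given $n^{O(1)}$ strings of length $n$ over $q$ letters, can distinguish between
\[
|LCS|\ge(1-\varepsilon)\,n\qquad\text{and}\qquad |LCS|\le(1+\varepsilon)\,\frac nq .
\]
Under ETH, the same holds with $\varepsilon=1/\log\log n$ for all $2\le q(n)\le n/2^{(\log\log n)^{C'}}$, where $C'$ is an absolute constant.
\end{theorem}

Since ETH implies $\NP\not\subseteq\QP$, this improves the theorem of~\cite{BCK20} in its factor, its range of alphabets and its hypothesis. Some upper bound on $q$ is necessary. The $\Omega(\log n/n)$-approximation of Halld\'orsson~\cite{Hal95} beats the trivial algorithm when $q=\omega(n/\log n)$.

Under the minimal hypothesis $\PP\neq\NP$, we obtain the optimal constant for fixed alphabets and the optimal exponent for all alphabets.

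\begin{theorem}\label{thm:np}
Fix $\varepsilon\in(0,1)$.
\begin{enumerate}[(a)]
\item For every fixed $q\ge2$, it is $\NP$-hard to distinguish $|LCS|\ge(1-\varepsilon)n$ from $|LCS|\le(1+\varepsilon)n/q$.
\item For every $2\le q(n)\le n$, it is $\NP$-hard to approximate Multi-LCS over $q$ letters within a factor $q^{-1+\varepsilon}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} and Theorem~\ref{thm:np}(a) come from a single reduction.

\begin{theorem}\label{thm:red}
There is a constant $C$ for which the following holds. Let $\varphi$ be a 3-CNF formula of size $N\ge2$, let $q\ge2$ and $1/\varepsilon\ge2$ be integers, and let
\[
n\ge q\cdot N^{\Delta^C},\qquad\text{where }\ \Delta=\varepsilon^{-1}\min\{\log q,\ \log(N\log q)\}.
\]
In deterministic time $n^{O(\varepsilon^{-2}\log q)}$ one can construct $n^{O(1)}$ strings of length $n$ over $q$ letters whose LCS has length at least $(1-\varepsilon)n$ if $\varphi$ is satisfiable, and at most $(1+\varepsilon)n/q$ otherwise.
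\end{theorem}

\subsection{Techniques}
As in~\cite{BCK20}, our strings are concatenations of codewords. Embedding a fixed string $z$ in a random string uses about $q$ positions per letter of $z$. We measure how far a block lets $z$ beat this rate by a quantity called its \emph{excess}. In a list-decodable code, each short piece of $z$ beats the rate in only a few codewords. So the excess summed over \emph{all} codewords is $O(\varepsilon^{-2}|z|\log q)$, however many codewords there are.

The core of the reduction is a \emph{round}, which combines blocks into fewer and longer blocks. A round can be carried out in several ways, and the instance has one string for each sequence of choices. If $\varphi$ is satisfiable, a fixed string of almost full length survives every choice. If not, then for every $z$ some choice multiplies the total excess by at most $5/6$.

A round has two steps. The \emph{deletion step} concatenates blocks into a string $B$, and uses a Label Cover constraint to form $k$ variants of $B$ by deleting blocks. The intended solution survives in one variant. For an unsatisfiable formula, the variants together have noticeably less excess than the original blocks. One could offer all the variants by concatenating them, much as Jiang and Li~\cite{JL95} offer two alternatives in each of their strings. That multiplies the length by $k$ and destroys the leading constant. The \emph{merging step} offers them at a cost of only $1+\eta$. It builds a string that is periodic at many scales, and at one scale it replaces a single period by $k$ well separated variant periods. An energy increment argument finds a scale at which $z$ gains evenly. At that scale each variant makes $z$ fall behind by a whole period, while only $k-1$ periods were added.

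The number of rounds grows with the logarithm of the largest rate at which $z$ can be embedded locally. This rate can be as large as $q$ times the trivial one, which would confine us to $q\le 2^{\log^c n}$. To reach near-linear alphabets, we first pass the alphabet through a \emph{filter}. It replaces this factor $q$ by $N^{O(\log(\varepsilon^{-1}\log q))}$ and hardly changes any length.

\subsection{Related works}
\subsubsection{Results on LCS problem}
The closest works are~\cite{JL95,BCK20}. The reduction of~\cite{BCK20} starts from densest $k$-subgraph and inherits ETH from Manurangsi~\cite{Man17}. We do not use that problem. The compendium~\cite{CK} lists Multi-LCS over a fixed alphabet as {\tt APX}-complete, whereas~\cite{BCK20} treat the conjecture of Jiang and Li as open. Neither states a hardness factor near $1/q$. For $q=n^{\Omega(1)}$, Theorem~\ref{thm:np}(b) is essentially known, by padding the instances of~\cite{JL95,Zuc07}.

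For two strings the question is one of running time. The trivial factor can be beaten in truly subquadratic time over every fixed alphabet~\cite{RS20,AV21,HL23}, and Mao and Rubinstein~\cite{MR26} gave an approximation scheme running in time $n^2/2^{\log^{\Omega(1)}n}$.

\subsubsection{Origins of the tools}
List decoding from deletions is studied in~\cite{GW17,HSS18}, and our code is a derandomized random code. Amplifying a gap with dispersers follows Zuckerman~\cite{Zuc07}. Energy increments were applied to strings by Axenovich, Person and Puzynina~\cite{APP13}. The analysis of the deletion step uses the covering argument behind the Hardy--Littlewood maximal inequality.

\section{Preliminaries}\label{sec:prelims}
\paragraph*{Notations:} We write $[n]=\{1,\dots,n\}$, and logarithms are to base 2. We write $y\preceq G$ if $y$ is a subsequence of $G$, and $G^r$ for $r$ consecutive copies of $G$. For a set $S$ of letters, $G|_S$ is $G$ with all other letters erased, and $\langle S\rangle$ lists $S$ in increasing order. Random elements of lists are uniform.

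\subsection{Longest Common Subsequence}
It suffices to construct strings of length \emph{at most} $n$. Indeed, replace each string $H$ by both $H1^{n-|H|}$ and $H2^{n-|H|}$. The last letter of a common subsequence of these two differs from $1$ or from $2$, so it is a subsequence of $H$.

The following notions are relative to a string $z$ and a set $\Omega$ of its positions. An \emph{interval} is a possibly empty set of consecutive elements of $\Omega$.

\begin{definition}[Fit, cap, excess]
An interval $I$ \emph{fits} a string $G$ if it is empty, or if the substring of $z$ from $\min I$ to $\max I$ is a subsequence of $G$. It fits a set of strings if it fits one of them. Let $G$ be a string or a set of strings. We say that $G$ has \emph{cap} $K$ if $|I|\le K$ whenever $I$ fits $G$. For a positive integer $L$, the \emph{excess} of $G$ is
\[
\ex_L(G)=\max_{\calI}\sum_{I\in\calI}(|I|-L),
\]
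where $\calI$ ranges over all, possibly empty, families of disjoint intervals that fit $G$.
\end{definition}

Optimal families are always chosen so that all their members have size greater than $L$. Subintervals of a fitting interval fit. An interval that fits $G_1\cdots G_p$ \emph{splits} into consecutive intervals $I_1,\dots,I_p$, with $I_x$ fitting $G_x$.

\begin{lemma}\label{lem:ex}
\begin{enumerate}[(a)]
\item Call $D\subseteq\Omega$ an \emph{$L$-cover} of $G$ if $|I\setminus D|\le L$ whenever $I$ fits $G$. The minimum size of an $L$-cover is $\ex_L(G)$.
\item Let $H$ be a concatenation of at most $p$ strings from $G_1,\dots,G_m$, with repetitions allowed. Then $\ex_{pL}(H)\le\sum_{i=1}^m\ex_L(G_i)$. If every $G_i$ has cap $K$, then $H$ has cap $pK$.
\item Shrinking $\Omega$ preserves caps and does not increase any excess. After an $L$-cover of $G$ is removed from $\Omega$, $G$ has cap $L$.
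\end{enumerate}
\end{lemma}
\begin{proof}
(a) For any cover $D$ we have $\sum_{I\in\calI}(|I|-L)\le\sum_{I\in\calI}|I\cap D|\le|D|$. Conversely, number $\Omega$ as $1,2,\dots$, and let $f(t)$ be the maximum defining the excess when only intervals inside $[t]$ are allowed. Deleting $t$ from an interval shows that $f(t)-f(t-1)\in\{0,1\}$. If $(t,t']$ fits $G$, then $f(t')\ge f(t)+(t'-t)-L$. So $\{t:f(t)>f(t-1)\}$ is a cover of size $\ex_L(G)$.

(b) Split a fitting interval, and use the union of minimum covers of the $G_i$.

(c) Map each interval of the smaller set to the interval of the larger set with the same endpoints. This preserves fitting and disjointness, and it only adds removed positions.
\end{proof}

\subsection{Exponential Time Hypothesis}
ETH~\cite{IP01} asserts that satisfiability of 3-CNF formulas on $v$ variables cannot be decided in time $2^{o(v)}$. We use it only for the last sentence of Theorem~\ref{thm:main}.

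\subsection{Label Cover and pseudorandom objects}
\begin{problem}[Label Cover]
We are given a bipartite multigraph, a set of $k$ labels, and a partial map $\pi_e$ from labels to labels for each edge $e=(v,v')$. A labeling $f$ of the vertices satisfies $e$ if $\pi_e(f(v))=f(v')$. The \emph{value} is the largest fraction of edges satisfied by a labeling.
\end{problem}

\begin{theorem}\label{thm:lc}
Given a 3-CNF formula of size $N$ and $s\in(0,1/2]$, one can construct a Label Cover instance whose value is $1$ if the formula is satisfiable and at most $s$ otherwise, with either of the following bounds.
\begin{enumerate}[(a)]
\item \emph{(\cite{AS98,ALMSS98,Raz98})} $k=s^{-O(1)}$, and the time is $N^{O(\log(1/s))}$.
\item \emph{(\cite[Theorem 6.4]{DS14}, building on~\cite{MR10})} For any fixed $a>0$, $k=2^{O(s^{-a})}$, and the time is $(Nk/s)^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Expander walks, see {\cite[Chapter 4]{Vad12}}]\label{thm:walk}
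For every $\nu$ one can construct in time $\nu^{O(1)}$ a regular multigraph of constant degree on $\nu$ vertices with the following property. A random walk with $d$ vertices and a uniform start stays inside any given set of density at most $1-x$ with probability at most $(1-x/2)^{d-1}$.
\end{theorem}

\begin{theorem}[Extractors, \cite{GUV09}]\label{thm:ext}
For all $2u\le m$ and $\delta>0$ there is a polynomial time computable map $\mathrm{Ext}:\{0,1\}^m\times\{0,1\}^{O(\log(m/\delta))}\to\{0,1\}^u$ with the following property. If $x$ is uniform on a set of size at least $2^{2u}$ and $y$ is uniform and independent of $x$, then $\mathrm{Ext}(x,y)$ is within statistical distance $\delta$ of uniform.
\end{theorem}

\section{Reduction}\label{sec:reduction}
Fix a formula $\varphi$ of size $N$. We state three ingredients, which are constructed in the appendices, and then build the strings.

\paragraph*{Test systems.} The formula enters only through the following object.

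\begin{definition}
A \emph{test system} on $[M]$ with \emph{arity} $k$, \emph{threshold} $g>0$ and \emph{error} $\delta$ is a nonempty list of \emph{tests} $\tau=(A_1,\dots,A_k)$, where $A_a\subseteq[M]$, such that:
\begin{itemize}
\item If $\varphi$ is satisfiable, there is a set $W\subseteq[M]$ of size at least $(1-\delta)M$ such that every test has a member disjoint from $W$.
\item If $\varphi$ is unsatisfiable, then for every $Z\subseteq[M]$ with $|Z|\ge g$, a random test has a member disjoint from $Z$ with probability at most $\delta$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:tests}
For $\delta\in(0,1/2]$, the following test systems with error $\delta$ can be constructed deterministically.
\begin{enumerate}[(a)]
\item Given $\gamma\in(0,1/2]$, let $\lambda=\delta^{-1}\log(1/\gamma)$. There is a system on some $[M]$ with threshold $\gamma M$ and arity $\lambda^{O(1)}$. The time, the number of tests and $M$ are at most $N^{O(\log\lambda)}2^{O(\lambda)}$.
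\item Given $M\ge2$, let $\lambda=\delta^{-1}\log M$. There is a system on $[M]$ with arity $\lambda^{O(1)}$ whose threshold and number of tests are $N^{O(\log\lambda)}$. The time is $M^{O(1)}N^{O(\log\lambda)}$.
\item In both parts, if the arity is allowed to be $2^{O(\sqrt\lambda)}$, then $N^{O(\log\lambda)}$ can be replaced by $N^{O(1)}2^{O(\sqrt\lambda)}$.
\end{enumerate}
\end{lemma}

\paragraph*{Filters and codewords.} A filter is a slightly lengthened listing of the alphabet.

\begin{lemma}\label{lem:filter}
Suppose we are given a test system on $[q]$ with arity $k$, integer threshold $g$ and error $\delta$. In time polynomial in $q$, $k$, $1/\delta$ and the number of tests, one can construct an integer $V\le\min\{q+1,\,O(k^2g\delta^{-3}\log q)\}$ and a list of \emph{filters} $(\Pi,S)$, where $\Pi$ is a string over $[q]$ and $S\subseteq[q]$, such that:
\begin{enumerate}[(i)]
\item Always $|\Pi|\le(1+\delta)q$ and $\Pi|_{[q]\setminus S}=\langle[q]\setminus S\rangle$.
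\item Each letter belongs to $S$ with probability at most $\delta$.
\item If $\varphi$ is satisfiable, some $W_0\subseteq[q]$ of size at least $(1-\delta)q$ has $\langle W_0\rangle\preceq\Pi$ for every filter.
\item If $\varphi$ is unsatisfiable, then $\Pr[y\preceq\Pi]\le4\delta$ for every string $y$ of length $V$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:code}
\begin{enumerate}[(a)]
\item For integers $q\ge2$ and $1/\delta\ge4$ there is a $\Lambda=O(\delta^{-2}\log q)$ with the following property. Given $\Gamma$, one can construct in deterministic time $(q\Gamma)^{O(\delta^{-2}\log q)}$ a multiple $\mu=O(\delta^{-2}\log(q\Gamma))$ of $1/\delta$, and strings
\[
C_i=\langle S_{i,1}\rangle\langle S_{i,2}\rangle\cdots\langle S_{i,\mu/\delta}\rangle\qquad(i\in[\Gamma],\ S_{i,j}\subseteq[q]).
\]
Every letter occurs between $(1-\delta)\mu$ and $(1+\delta)\mu$ times in every $C_i$. Every string of length $\ell=(1+4\delta)\mu$ is a subsequence of $C_i$ for at most $\Lambda$ indices $i$.
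\item Fix $\varepsilon\in(0,1)$. Given a sufficiently large $q$ and any $\Gamma$, one can construct in deterministic time $(q\Gamma)^{O(1)}$ an integer $\ell$ and strings $C_1,\dots,C_\Gamma$ over $[q]$ of length $\lfloor q^{1-\varepsilon/2}\rfloor\ell$. Every string of length $\ell$ is a subsequence of $C_i$ for at most $\Lambda=9/\varepsilon$ indices $i$.
\end{enumerate}
\end{lemma}

Note that $\Lambda$ does not depend on $\Gamma$. From now on we manipulate lists of strings, called \emph{blocks}. Blocks with different indices are regarded as different even if they are equal as strings.

\paragraph*{The deletion step.} Take a test system on $[M]$ of arity $k$, a multiple $P$ of $2M$, and blocks $G_1,\dots,G_P$. Cut $[P]$ into \emph{segments} of $2M$ consecutive indices. In each segment, give the indices the \emph{tags} $1,1,2,2,\dots,M,M$ in this order. Let $B=G_1\cdots G_P$. For a test $\tau=(A_1,\dots,A_k)$, the \emph{variant} $B^{(a)}$ is obtained from $B$ by deleting every block whose tag lies in $A_a$. Put $B^\tau=\{B^{(1)},\dots,B^{(k)}\}$.

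\paragraph*{The merging step.} For an integer $1/\eta\ge2$, set
\begin{equation}\label{eq:par}
w=2/\eta,\qquad r=kw+1,\qquad r'=kw+k,\qquad b=12r'/\eta,\qquad J=2b^2r/\eta^3+1 .
\end{equation}
Take $b^J$ blocks $B_i$, each with $k$ variants $B_i^{(a)}\preceq B_i$. These blocks are the strings of \emph{level} $0$. For $j=1,\dots,J$, divide the strings of level $j-1$ into batches of $b$. The concatenation $Y$ of a batch is a \emph{period} of level $j$, and $Y^r$ is a string of level $j$. Let $H_0$ be the unique string of level $J$. It consists of $(br)^J$ occurrences of blocks.

For a period $Y$, let $Y^{(a)}$ be obtained by replacing every $B_i$ in it by $B_i^{(a)}$. For $j\in[J-1]$, let $H_j$ be obtained from $H_0$ by replacing every occurrence of every level-$j$ string $Y^r$ by
\begin{equation}\label{eq:or}
Y^{(1)}\,Y^w\,Y^{(2)}\,Y^w\cdots Y^{(k)}\,Y^w .
\end{equation}
This string has $r'$ periods: $r-1$ \emph{plain} ones and $k$ \emph{variant} ones.

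\paragraph*{The instance.} Let $\delta=\varepsilon/20$. Obtain the filters and $V$ from Lemmas~\ref{lem:tests}(b) and~\ref{lem:filter}, and take $\Lambda$ from Lemma~\ref{lem:code}(a). Let $h=\lceil\log(2V/\delta)\rceil$, let $h'$ be the least positive integer with $(5/6)^{h'}\Lambda\le\delta/h$, and put
\[
R=hh',\qquad \eta=\delta/R .
\]
Take from Lemma~\ref{lem:tests}(a) a test system on $[M]$ with error $\eta$ and threshold $\eta M/2$, and let $k$ be its arity. Use the parameters~\eqref{eq:par}, and put $P=24M/\eta$ and $Q=P(br)^J$.

A \emph{round} is specified by a test $\tau$ and a number $j\in\{0,\dots,J-1\}$. It divides the current list of blocks into batches of $P$ and applies the deletion step with $\tau$ to each. It then divides the resulting strings $B$ into batches of $b^J$ and outputs $H_j$ for each. The same pair $(\tau,j)$ is used in all batches. The list becomes shorter by a factor $Pb^J$. Each output block is a concatenation of at most $(r'/r)Q\le(1+\eta)Q$ input blocks, and different output blocks use disjoint sets of input blocks.

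Take the code of Lemma~\ref{lem:code}(a) with $\Gamma=(Pb^J)^R$. Let $m_0$ be the largest integer such that
\[
n_0:=q\mu m_0Q^R\le n/(1+4\delta).
\]
We check later that $m_0\ge1/\delta$. For a filter $(\Pi,S)$, the \emph{initial blocks} are $(C_i^\Pi)^{m_0}$ for $i\in[\Gamma]$, where
\[
C_i^\Pi=\Pi|_{S_{i,1}}\ \Pi|_{S_{i,2}}\cdots\Pi|_{S_{i,\mu/\delta}} .
\]
After $R$ rounds a single string remains. The instance consists of these strings, one for each choice of a filter and of $R$ pairs $(\tau,j)$.

Every letter belongs to at most $(1+\delta)\mu$ of the sets that form $C_i$, so $|C_i^\Pi|\le(1+\delta)^2q\mu$. Hence every string of the instance has length at most $(1+\delta)^2(1+\eta)^Rn_0\le e^{3\delta}n_0\le n$.

\begin{lemma}[Completeness]\label{lem:complete}
If $\varphi$ is satisfiable, the instance has a common subsequence of length at least $(1-\varepsilon)n$.
\end{lemma}
\begin{proof}
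We give each block an \emph{intended} subsequence that does not depend on any of the choices. For the $i$th initial block it is $(C_i|_{W_0})^{m_0}$, which has length at least $(1-\delta)^2q\mu m_0$.

Let $W\subseteq[M]$ be the set given by the test system. For $B=G_1\cdots G_P$, concatenate the intended subsequences of the blocks whose tags lie in $W$. For every test there is an index $a$, the same in all batches, such that the result is a subsequence of $B^{(a)}$, and hence of $B$.

In the merging step, substitute these strings for the blocks of $H_0$. If a period $Y$ becomes $y$, then $y\preceq Y^{(a)}\preceq Y$. So $y^r$ is a subsequence of~\eqref{eq:or}: use the $r-1$ plain periods and $Y^{(a)}$. The substituted string is therefore a subsequence of every $H_j$.

Each round multiplies the minimum intended length by at least $(1-\eta)Q$, so the final length is at least $(1-\delta)^3n_0$. Since $m_0\ge1/\delta$, we have $n\le(1+4\delta)(1+\delta)n_0$. The final length is thus at least $(1-8\delta)n$.
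\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\varphi$ is unsatisfiable, every common subsequence of the instance has length at most $(1+\varepsilon)n/q$.
\end{lemma}

\subsection{Proof of Soundness}
Fix a string $z$ and a set $\Omega$ of its positions. We analyze both steps by comparing embeddings in a modified string with an optimal family of embeddings in the unmodified one. The bookkeeping is the same in both cases.

\subsubsection{Tokens and slots}\label{sec:tokens}
Let $X$ be a concatenation of $p$ occurrences of blocks $G_1,\dots,G_m$. Fix a minimum $L$-cover $D_i$ of each $G_i$. A \emph{token} is a pair $(i,t)$ with $t\in D_i$, so there are $\sigma=\sum_i\ex_L(G_i)$ tokens.

Suppose disjoint intervals have been split along concatenations of blocks. We say that they \emph{collect} the token $(i,t)$ if $t$ lies in a piece assigned to an occurrence of $G_i$. A piece $U$ collects at least $|U|-L$ tokens, and no token is collected twice.

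Fix a \emph{reference family} of $\rho$ disjoint intervals that fit $X$. Split each of them into $p$ possibly empty pieces, called \emph{slots}. Let $c(U)$ be the number of tokens collected by the slot $U$. Tokens not collected by the reference family are \emph{stray}. For any interval $U$, let $\omega(U)$ be the number of stray tokens $(i,t)$ with $t\in U$. The definition of a cover gives:
\begin{equation}\label{eq:stray}
\text{if $U$ fits $G_i$ and meets no slot assigned to $G_i$, then }|U|-\omega(U)\le L .
\end{equation}
For a slot $U$, put $u(U)=|U|-L-\omega(U)$. Then $u(U)\le|U|-L\le c(U)$. Let $\beta=\sum_U(|U|-L)$, where the sum is over all slots. There are $\sigma-\sum_Uc(U)$ stray tokens, and $\sum_Uc(U)\ge\beta$. Hence
\begin{equation}\label{eq:acc}
\sum_U\big(c(U)-u(U)\big)\le\sigma-\beta,\qquad\qquad\sum_Uu(U)\ge2\beta-\sigma .
\end{equation}

\subsubsection{Deletion step: The variants have less excess}
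\begin{lemma}\label{lem:del}
Let $\varphi$ be unsatisfiable, and let $\kappa\ge2$ and $1/\eta\ge2$ be integers. Apply the deletion step with a test system of error at most $1/2$ and threshold $\eta M/\kappa$, and with $P=6M\kappa^2/\eta$. Suppose every $G_x$ has cap $\kappa L$. Then, for $L'=(1+\eta)PL$,
\[
\E_\tau\,\ex_{L'}(B^\tau)+2\ex_{L'}(B)\le\frac52\sum_{x=1}^P\ex_L(G_x).
\]
\end{lemma}
\begin{proof}
Use Section~\ref{sec:tokens} with $X=B$ and a reference family that attains $\ex_{L'}(B)$. Then $\beta=\ex_{L'}(B)+\eta PL\rho$. Write $T_1,\dots,T_P$ for the slots of a reference interval $T$. Every slot has $u\le\kappa L$.

Call a slot of $T$ \emph{good} if every run of consecutive slots of $T$ that contains it has a positive sum of $u$. In particular, a good slot has $u>0$. The other slots form a union of runs on each of which $\sum c\le\sum(c-u)$. A minimal family of such runs with the same union covers each slot at most twice. So by~\eqref{eq:acc}, the sum of $c$ over the slots that are not good is at most $2(\sigma-\beta)$. Since $u\le c$, we get
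\[
\sum_{U\text{ good}}u(U)\ge(2\beta-\sigma)-2(\sigma-\beta)=4\beta-3\sigma .
\]

A segment of $T$ is \emph{blocked} by $\tau$ if every member of $\tau$ contains the tag of a good slot of that segment. If at least an $\eta/\kappa$ fraction of the slots of a segment are good, they carry at least $\eta M/\kappa$ different tags. Such a segment is blocked with probability at least $1/2$. The good slots in all other segments have total $u$ at most $\eta PL\rho$. Therefore
\begin{equation}\label{eq:blocked}
\E_\tau\sum_{\substack{U\text{ good, in a}\\ \text{blocked segment}}}u(U)\ \ge\ \tfrac12\,(4\beta-3\sigma-\eta PL\rho).
\end{equation}

Now fix $\tau$ and an optimal family $\calI$ for $\ex_{L'}(B^\tau)$. Each $I\in\calI$ fits some $B^{(a)}$. Split it as $I_1,\dots,I_P$, where $I_x=\emptyset$ if the tag of $x$ is in $A_a$. The family $\calI$ collects at least $\ex_{L'}(B^\tau)$ tokens. Say that $I$ \emph{touches} the slot $T_x$ if $I_x\cap T_x\ne\emptyset$.

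\begin{clm}
An interval $I\in\calI$ touches slots in at most two blocked segments of $T$.
\end{clm}
\begin{proof}
Suppose it touches three. The middle one has a good slot $T_y$ whose tag is in $A_a$. Both $I_y$ and the adjacent piece with the same tag are empty. Let $x<y<x'$ be the nearest indices at which $I$ touches $T$, and let $U=T_{x+1}\cup\dots\cup T_{x'-1}$.

The interval $U$ lies between a position of $I_x$ and a position of $I_{x'}$. So it is the union of the parts $U\cap I_v$ for $x\le v\le x'$, and at most $x'-x-1$ of these are nonempty. The part $U\cap I_v$ fits $G_v$ and lies in $T\setminus T_v$. By~\eqref{eq:stray}, $|U|-\omega(U)\le(x'-x-1)L$. This says that $\sum_{x<v<x'}u(T_v)\le0$, although $T_y$ is good.
\end{proof}

We have $|T|\le\kappa PL$, and $|I|>PL$ for all $I\in\calI$. So at most $\kappa+1$ members of $\calI$ meet $T$, and they touch at most $2(\kappa+1)\le3\kappa$ blocked segments of $T$. The good slots of these segments have total $u$ at most $3\kappa\cdot2M\cdot\kappa L=\eta PL$. If no member of $\calI$ touches a slot $U$, then $\calI$ misses all the $c(U)\ge u(U)$ tokens collected by $U$. With~\eqref{eq:blocked}, this gives
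\[
\E_\tau\ex_{L'}(B^\tau)\le\sigma-\tfrac12(4\beta-3\sigma-\eta PL\rho)+\eta PL\rho
=\tfrac52\sigma-2\beta+\tfrac32\eta PL\rho\le\tfrac52\sigma-2\ex_{L'}(B).\qedhere
\]
\end{proof}

\subsubsection{Merging step: One string can stand in for all variants}
The next lemma does not involve $\varphi$.

\begin{lemma}\label{lem:merge}
In the merging step, suppose every $B_i$ has cap $2L$. Let
\[
\sigma=\sum_i\ex_L(B_i),\qquad\sigma^-=\sum_i\ex_L\big(\{B_i^{(1)},\dots,B_i^{(k)}\}\big),\qquad L'=(1+2\eta)(br)^JL .
\]
Then $\E_{j\in[J-1]}\ex_{L'}(H_j)+2\ex_{L'}(H_0)\le2\sigma+\sigma^-$.
\end{lemma}
\begin{proof}
Use Section~\ref{sec:tokens} with $X=H_0$, the blocks $B_i$, and a reference family that attains $\ex_{L'}(H_0)$. Put $Z=\rho(br)^JL$, so that $\beta=\ex_{L'}(H_0)+2\eta Z$.

Let $D_i^-$ be a minimum $L$-cover of the set of variants of $B_i$. Define
\[
\tilde\omega(U)=\omega(U)+\sum_i|U\cap D_i^-|,\qquad\qquad\tilde u(U)=|U|-L-\tilde\omega(U).
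\]
Then $|U|-\tilde\omega(U)\le L$ whenever $U$ fits a variant. Every slot has $\tilde u\le L$ and $\tilde u\le c$. By~\eqref{eq:acc}, the sum of $\tilde u$ over all slots is at least $2\beta-\sigma-\sigma^-$.

\paragraph*{Most scales are regular.} The \emph{density} of a run of slots is the average of $\tilde u/L$ over the run. It is at most $1$. Fix $j\in[J-1]$. In each reference interval, call the run that belongs to an occurrence of a level-$(j-1)$ string a \emph{cell}. Call the run that belongs to an occurrence of a level-$(j+1)$ period a \emph{window}. A window consists of $b$ \emph{groups}, one for each of its level-$j$ strings, and a group consists of $r$ periods of $b$ cells each. A window is \emph{regular} if all its $b^2r$ cells have density at least $\eta$. We claim that
\begin{equation}\label{eq:regular}
\E_j\sum_{U\text{ in a regular window}}\tilde u(U)\ \ge\ 2\beta-\sigma-\sigma^--3\eta Z .
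\end{equation}

This is clear if $\rho=0$, so assume $\rho>0$. Let $f(v)=\max(v,0)^2$. Let $e_i\in[0,1]$ be the average of $f(\text{density})$ over the runs that belong to occurrences of level-$i$ strings. Define the \emph{gap} of a window as the average of $f(\text{density})$ over its cells, minus $f$ of its own density. By convexity, gaps are nonnegative and their average is at most $e_{j-1}-e_{j+1}$. The average of this bound over $j$ is at most $2/(J-1)$.

Consider an irregular window of density $v\ge2\eta$. Its gap is the average, over its cell densities $a$, of the nonnegative quantity $f(a)-f(v)-f'(v)(a-v)$. This quantity decreases in $a$ for $a\le v$, so it is at least $(v-\eta)^2\ge\eta^2$ when $a\le\eta$. The gap is thus at least $\eta^2/(b^2r)$. On average over $j$, such windows form at most a fraction $2b^2r/(\eta^2(J-1))=\eta$ of all windows, and so they contribute at most $\eta Z$ to $\sum\tilde u$. The windows of density below $2\eta$ contribute at most $2\eta Z$. This proves~\eqref{eq:regular}.

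\paragraph*{Passing to windows.} Fix $j$, and let $p$ be the number of slots in a window. For a level-$(j+1)$ period $Y$, let $Y'$ be the string that it becomes in $H_j$. By Lemma~\ref{lem:ex}(b),
\[
\ex_{L'}(H_j)\le\sum_Y\ex_{(1+2\eta)pL}(Y'),
\]
where each period $Y$ is counted once. Take an optimal family $\calI_Y$ for each term, and split its members along $Y'$. Only pieces assigned to plain blocks are said to collect tokens.

The string $Y'$ has at most $p$ plain blocks. It has $kp/r\le\eta p/2$ variant blocks, each of cap $2L$. So each $I\in\calI_Y$ collects at least $|I|-(1+\eta)pL$ tokens. Different periods $Y$ use disjoint sets of blocks. Hence
\begin{equation}\label{eq:collect}
\text{the families $\calI_Y$ together collect at least $\ex_{L'}(H_j)$ distinct tokens.}
\end{equation}

Fix a regular window, which belongs to an occurrence of some $Y$, and fix $I\in\calI_Y$. Divide $Y'$ into cells in the same way, so that it has $b$ groups of $r'$ periods of $b$ cells. For a position $t$ that lies both in the window and in $I$, let $x(t)$ be the number of its cell in the window, and let $y(t)$ be the number of its cell in $Y'$. Call $t$ \emph{synchronous} if cell $y(t)$ is plain and both cells are occurrences of the same level-$(j-1)$ string. In that case the two cells lie in corresponding groups, and $x(t)\equiv y(t)\pmod b$.

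\begin{clm}\label{clm:sync}
The synchronous positions of $I$ lie in at most $4r'$ groups of the window.
\end{clm}
\begin{proof}
Let $t<t'$ be synchronous positions. Put $d_x=x(t')-x(t)$ and $d_y=y(t')-y(t)$, and let $v$ be the number of variant periods between the cells $y(t)$ and $y(t')$. We first show that
\begin{equation}\label{eq:lag}
d_y-d_x\ge vb .
\end{equation}
Both sides are additive, so we may assume that no position strictly between $t$ and $t'$ is synchronous.

Let $L_c=(br)^{j-1}L$, and let $U$ be the union of the window's cells strictly between $x(t)$ and $x(t')$. Regularity gives $|U|-\tilde\omega(U)\ge(1+\eta)(d_x-1)L_c$. On the other hand, the splitting of $I$ distributes $U$ over at most $d_y+1$ cells of $Y'$. Each part of $U$ assigned to one block of $Y'$ has $|\cdot|-\tilde\omega\le L$. For a variant block this holds by the definition of $\tilde\omega$. For a plain block it follows from~\eqref{eq:stray}, because $U$ has no synchronous position. So $(1+\eta)(d_x-1)\le d_y+1$, which implies
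\[
d_y-d_x\ge\eta d_y/2-2 .
\]
If $v=0$, the right side exceeds $-b$. If $v\ge1$, then $d_y\ge b+(v-1)wb$, because every variant period is followed by $w$ plain ones. The right side is then at least $\eta b/2-2+(v-1)b>(v-1)b$. As $d_y-d_x$ is a multiple of $b$, \eqref{eq:lag} follows in both cases.

Now let $t$ and $t'$ be the first and last synchronous positions. Suppose they lie in different groups, with $e$ groups strictly between them. Then $v\ge ke$, $d_x\ge erb$ and $d_y\le(e+2)r'b$. By~\eqref{eq:lag},
\[
ke\le(e+2)r'-er=(k-1)e+2r' .
\]
So $e\le2r'$, and at most $2r'+2\le4r'$ groups are involved.
\end{proof}

A window contains at most $2pL$ positions, and the members of $\calI_Y$ have size greater than $pL$. So at most three of them meet the window. By Claim~\ref{clm:sync}, their synchronous positions lie in at most $12r'=\eta b$ groups. The slots of these groups have total $\tilde u$ at most $\eta pL$.

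A token that the reference family collects in this window belongs to a block of $Y$. Among the new families, only $\calI_Y$ can collect it, and only at a synchronous position. So the new families miss at least $\sum\tilde u(U)-\eta pL$ of these tokens, where the sum is over the slots of the window. Sum over the regular windows and apply~\eqref{eq:regular} and~\eqref{eq:collect}:
\[
\E_j\ex_{L'}(H_j)\le\sigma-(2\beta-\sigma-\sigma^--4\eta Z)=2\sigma+\sigma^--2\ex_{L'}(H_0).\qedhere
\]
\end{proof}

\subsubsection{Removing the excess}
Let $\theta=(1+\eta)(1+2\eta)Q$, which is an integer. The \emph{total excess at $L$} of a list is the sum of $\ex_L$ over its blocks.

\begin{clm}\label{clm:round}
Let $\varphi$ be unsatisfiable, and consider one round.
\begin{enumerate}[(a)]
\item For every $(\tau,j)$ and every $L$, the total excess of the output at $\theta L$ is at most that of the input at $L$. If the input blocks have cap $K$, the output blocks have cap $\theta K$.
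\item If the input blocks have cap $2L$, then for some $(\tau,j)$ the total excess of the output at $\theta L$ is at most $5/6$ times that of the input at $L$.
\end{enumerate}
\end{clm}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:ex}(b). For (b), let $\sigma_0$ be the total excess of the input at $L$, and let $L_1=(1+\eta)PL$. Sum Lemma~\ref{lem:del}, with $\kappa=2$, over the batches. This gives a test $\tau$ with
\[
\sum_B\big(\ex_{L_1}(B^\tau)+2\ex_{L_1}(B)\big)\le\tfrac52\sigma_0 .
\]
Every $B$ has cap $2L_1$, so Lemma~\ref{lem:merge} applies with $L_1$ in place of $L$. Let $\chi_j$ be the total excess at $\theta L$ of the output for $(\tau,j)$. Summing over the batches gives $\E_{j\in[J-1]}\chi_j+2\chi_0\le\frac52\sigma_0$. So some $\chi_j$ is at most $\frac56\sigma_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Let $z$ be a common subsequence. We make the choices one at a time, shrinking $\Omega$ as we go.

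\emph{Choosing the filter.} Cut $z$ into consecutive chunks of length $V$ and a shorter remainder. Given a filter, discard the positions whose letter lies in $S$. Also discard every full chunk that is a subsequence of $\Pi$. By Lemma~\ref{lem:filter}, some filter discards at most $5\delta|z|$ positions. Fix this filter, and let $\Omega$ be the set of remaining positions.

If an interval fits $\Pi$, every chunk strictly between the chunks of its endpoints has been discarded. So $\Pi$ has cap $2V$. Put $L_0=m_0\ell$. An initial block is a concatenation of $m_0\mu/\delta$ subsequences of $\Pi$, so it has cap $2Vm_0\mu/\delta\le2^hL_0$.

Let $D_i$ consist of the last elements of those intervals of size $\ell$ whose letters spell a subsequence of $C_i$. Erasing the letters of $S$ makes $C_i^\Pi$ and $C_i$ equal. So the letters of any interval that fits $C_i^\Pi$ spell a subsequence of $C_i$, and $D_i$ is an $\ell$-cover of $C_i^\Pi$. By Lemma~\ref{lem:code}(a), each position lies in at most $\Lambda$ of the sets $D_i$. The initial list therefore has total excess at most $\Lambda|z|$ at $L_0$. By Claim~\ref{clm:round}(a) and Lemma~\ref{lem:ex}(c), whatever we choose or discard later,
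\begin{equation}\label{eq:inv}
\text{after $i$ rounds, the total excess at $\theta^iL_0$ is at most $\Lambda|z|$.}
\end{equation}

\emph{Choosing the rounds.} Divide the rounds into $h$ phases of $h'$ rounds each. We maintain that after $a$ phases all blocks have cap $2^{h-a}\theta^{ah'}L_0$. Suppose this holds for some $a<h$, and put $L=2^{h-a-1}\theta^{ah'}L_0$. The blocks have cap $2L$. Excess is nonincreasing in $L$, so by~\eqref{eq:inv} their total excess at $L$ is at most $\Lambda|z|$.

Apply Claim~\ref{clm:round}(b) $h'$ times. Part (a) keeps its hypothesis valid. The total excess at $\theta^{h'}L$ is now at most $(5/6)^{h'}\Lambda|z|\le\delta|z|/h$. Remove from $\Omega$ a minimum $\theta^{h'}L$-cover of every current block. This removes at most $\delta|z|/h$ positions and gives every block cap $\theta^{h'}L$, as required.

At the end $|\Omega|\ge(1-6\delta)|z|$, and we have a string $H$ of the instance with cap
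\[
\theta^RL_0\le e^{3\delta}(1+4\delta)\,n_0/q\le(1+4\delta)\,n/q .
\]
Since $z\preceq H$, the whole of $\Omega$ fits $H$. Hence $|z|\le\frac{1+4\delta}{1-6\delta}\cdot\frac nq\le(1+\varepsilon)\frac nq$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:red}:}
It remains to bound the parameters. We have $V\le q+1$, and also $\log V=O(\log N\cdot\log(\delta^{-1}\log q))$. Whichever term attains the minimum in $\Delta$, this gives $\log V\le\Delta^{O(1)}$. Moreover $\log\log q\le\Delta$ and $1/\delta=O(\Delta)$. So $R$, $1/\eta$, $k$, $r$, $b$ and $J$ are all at most $\Delta^{O(1)}$.

It follows that $M$, the number of tests, $Q^R$, $\Gamma$ and $\mu$ are at most $N^{\Delta^{O(1)}}$. For a large enough $C$ this gives $m_0\ge1/\delta$. There are $q^{O(1)}N^{O(\Delta)}$ filters and $N^{\Delta^{O(1)}}$ choices for the rounds, so there are $n^{O(1)}$ strings. The code takes time $n^{O(\varepsilon^{-2}\log q)}$ to construct, and everything else takes time $n^{O(1)}$. Lemmas~\ref{lem:complete} and~\ref{lem:sound}, with the padding of Section~\ref{sec:prelims}, finish the proof.\qed

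\paragraph{Proof of Theorem~\ref{thm:main}:}
In both parts we round $1/\varepsilon$ up to an integer. Let $c=\alpha/(3C+1)$. Given a formula of large size $N$, choose $n$ with $\log n=\lceil\log^{1/c}N\rceil$. Then $\Delta\le\log^{3c}n$, so $N^{\Delta^C}\le2^{\log^\alpha n}\le n/q(n)$. Theorem~\ref{thm:red} applies and runs in time $2^{(\log N)^{O(1)}}$. A polynomial time distinguisher would therefore put $\NP$ inside $\QP$.

For the second part, a formula on $v$ variables without repeated clauses has size $N=O(v^4)$. Choose $n$ with $\log n=\lceil N^{1/20}\rceil$. Then $\Delta=O((\log\log n)^2)$, so $N^{\Delta^C}\le2^{(\log\log n)^{C'}}$ for $C'=2C+2$ and large $n$. The reduction and the distinguisher together take time $2^{O(\log^3n)}=2^{o(v)}$, contradicting ETH.\qed

\subsection{Polynomial time reductions}
\paragraph{Proof of Theorem~\ref{thm:np}:}
For fixed $q$ and $\varepsilon$, the quantity $\Delta$ is bounded and Theorem~\ref{thm:red} runs in polynomial time. This proves (a).

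For (b), choose sufficiently large constants $C_1$, $q_0$ and $C_2$, in this order, depending on $\varepsilon$. Let $n=N^{C_2}$ and $q=q(n)$. In each of three cases we construct strings of length at most $n$, for which the optima in the satisfiable and unsatisfiable cases differ by a factor greater than $q^{1-\varepsilon}$.

\paragraph*{Case 1: (When $q\le q_0$)} Use Theorem~\ref{thm:red} with a constant error $\varepsilon_0$ such that $(1+\varepsilon_0)/(1-\varepsilon_0)<2^{\varepsilon}$.

\paragraph*{Case 2: (When $q>q_0$ and $q\ge N^{C_1}$)} Use Lemma~\ref{lem:tests}(b,c) and Lemma~\ref{lem:filter} on $\lfloor q/2\rfloor$ letters with $\delta=1/10$, and output the strings $\Pi$ themselves. Their length is at most $q\le n$. If $\varphi$ is satisfiable, their LCS has length at least $0.9\lfloor q/2\rfloor$. Otherwise its length is less than $V\le N^{O(1)}2^{O(\sqrt{\log q})}\le q^{\varepsilon}/4$.

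\paragraph*{Case 3: (When $q_0<q<N^{C_1}$)} Here we can afford to concatenate the variants. Put $\kappa=q$ and $\eta=1/2$. Lemma~\ref{lem:tests}(a,c) gives a test system with error $1/2$, threshold $\eta M/\kappa$, arity $k=2^{O(\sqrt{\log q})}$ and size $(Nq)^{O(1)}$. Let $P=6M\kappa^2/\eta$, and let $R$ be a constant with $(5/6)^R\cdot9/\varepsilon\le1/2$.

Start with the $\Gamma=P^R$ codewords of Lemma~\ref{lem:code}(b). A round now chooses a test, applies the deletion step to each batch, and outputs $B^{(1)}\cdots B^{(k)}$. The choices for $R$ rounds give $(Nq)^{O(1)}$ strings, each of length $(Nq)^{O(1)}\le n$.

If $\varphi$ is satisfiable, we keep the blocks with tags in $W$ in each round, as before. This gives a common subsequence of length at least $(P/2)^R\lfloor q^{1-\varepsilon/2}\rfloor\ell$.

Otherwise, let $z$ be a common subsequence and let $\Omega$ contain all its positions. Put $L_i=(3kP/2)^i\ell$. After $i$ rounds the blocks have length, and hence cap, at most $qL_i$. As in the proof of Lemma~\ref{lem:sound}, the initial total excess at $L_0$ is at most $9|z|/\varepsilon$. For every $L'$ we have
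\[
\ex_{kL'}(B^{(1)}\cdots B^{(k)})\le\ex_{L'}(B^\tau)\le\ex_{L'}(B).
\]
The first inequality holds because an $L'$-cover of $B^\tau$ is a $kL'$-cover of the concatenation, and the second because $B^{(a)}\preceq B$. By Lemma~\ref{lem:del}, in each round some test therefore makes the total excess at $L_{i+1}$ at most $5/6$ times the previous total excess at $L_i$. Thus $|z|-L_R\le|z|/2$, that is, $|z|\le2L_R$. The ratio between the two cases is at least
\[
\lfloor q^{1-\varepsilon/2}\rfloor\big/\big(2(3k)^R\big)>q^{1-\varepsilon}.
\]
This completes the proof.\qed

\section{Conclusion}
Unless $\NP\subseteq\QP$, repeating a single letter is an asymptotically optimal approximation algorithm for Multi-LCS, from binary to near-linear alphabets. This is so even when the strings are promised to have a common subsequence of almost full length. For growing alphabets, our proof of the sharp constant needs a superpolynomial reduction, because the number of rounds is unbounded and each round multiplies the length by at least the size of a Label Cover instance. We do not know whether $\PP\ne\NP$ suffices there. Under that hypothesis we have determined only the exponent of $q$. The true order of the error term $\varepsilon$ in Theorem~\ref{thm:main} also remains open.

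\appendix
\section{Test systems: Proof of Lemma~\ref{lem:tests}}
We use an integer $d=\lambda^{O(1)}$, specified below, which does not depend on the Label Cover instance. Let $\delta_0$ be the largest power of two that is at most $\delta/(4d)$, and let $s=\delta\delta_0^2/8=\lambda^{-O(1)}$. Take the instance of Theorem~\ref{thm:lc}(a) with soundness $s$. For part (c), use Theorem~\ref{thm:lc}(b) instead, with $a$ so small that $s^{-a}\le\sqrt\lambda$. By adding labels that satisfy no edge, assume that the label set is a field $\F$ of characteristic two and size $k\ge1/\delta_0$. Fix $F_0\subseteq\F$ of size $\delta_0k$.

A \emph{probe} is a triple $(e,\xi,\zeta)$, where $e$ is an edge and $\xi,\zeta\in\F$. It \emph{forbids} the pair $(v,a)$ if $v$ is an endpoint of $e$ and $\xi a+\zeta\in F_0$. Let $\nu$ be the number of probes. We give each element of $[M]$ a sequence of $d$ probes so that:
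\begin{enumerate}[(1)]
\item for each of the $d$ coordinates, every probe occurs there for at most $2M/\nu$ elements;
\item any set of at least $g$ elements uses at least $(1-\delta/4)\nu$ different probes, where $g$ is the threshold.
\end{enumerate}

For (a), the elements are the walks with $d=O(\lambda)$ vertices in the graph of Theorem~\ref{thm:walk} on the probes, where $d$ satisfies $(1-\delta/8)^{d-1}<\gamma$. Then $M=\nu2^{O(\lambda)}$. Regularity gives (1), and Theorem~\ref{thm:walk} gives (2) with $g=\gamma M$.

For (b), let $u=\lceil\log\nu\rceil$ and $g=\nu2^{2u}$. If $M<g$, the single test $(\emptyset)$ suffices. Otherwise, number the elements and the probes from $0$. Take the extractor of Theorem~\ref{thm:ext} with $m=\lceil\log M\rceil$ and error $\delta/8$. By padding the seed, we may take the number of seeds to be a value $d=\lambda^{O(1)}$ that is independent of $u$. Element $i$ receives the probes $\mathrm{Ext}(\lfloor i/\nu\rfloor,y)+i\bmod\nu$, for all seeds $y$.

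For a fixed seed and a fixed quotient this map is injective, and there are $\lceil M/\nu\rceil\le2M/\nu$ quotients. This gives (1). Among any $g$ elements, some $2^{2u}$ have the same residue and distinct quotients. On these quotients the extractor misses at most $\delta2^u/8\le\delta\nu/4$ outputs. This gives (2).

An element forbids whatever its probes forbid. Each edge $e=(v,v')$ gives a test $(A_a)_{a\in\F}$. Here $A_a$ is the set of elements that forbid $(v,a)$ or $(v',\pi_e(a))$, and $A_a=[M]$ if $\pi_e(a)$ is undefined. The bounds on size and time follow from Theorem~\ref{thm:lc}.

Suppose a labeling $f$ satisfies all edges. Let $W$ be the set of elements that forbid no pair $(v,f(v))$. At most $2\delta_0\nu$ probes forbid such a pair, so by (1) at most $4d\delta_0M\le\delta M$ elements lie outside $W$. In the test of $(v,v')$, the member $A_{f(v)}$ is disjoint from $W$.

Now suppose the value is at most $s$, and let $|Z|\ge g$. Let $\mathcal L(v)$ be the set of labels $a$ such that no element of $Z$ forbids $(v,a)$. By (2), for all but a $\delta/2$ fraction of the edges, $Z$ uses at least half of the probes of that edge. Let $v$ be an endpoint of such an edge. Then at least half of all affine maps send no element of $\mathcal L(v)$ into $F_0$. The values of a random affine map are pairwise independent, so Chebyshev's inequality gives $|\mathcal L(v)|\le2/\delta_0$.

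If the test of such an edge has a member $A_a$ disjoint from $Z$, then $a\in\mathcal L(v)$ and $\pi_e(a)\in\mathcal L(v')$. Label each vertex by a random member of its list, or arbitrarily if the list is empty. This satisfies the edge with probability at least $\delta_0^2/4$. So these edges form at most a fraction $4s/\delta_0^2=\delta/2$ of all edges, and the total error is at most $\delta$.\qed

\section{Filters: Proof of Lemma~\ref{lem:filter}}
Halve $[q]$ repeatedly to obtain a binary tree whose nodes are ranges of letters. Its leaves are singletons, and it has at most $d=\lceil\log q\rceil+1$ levels. Let $p$ be the largest power of two that is at most $\delta^2/(kd)$, and let $V=\lceil4kg/(p\delta)\rceil$. If this exceeds $q$, use $V=q+1$ and the single filter $(\langle[q]\rangle,\emptyset)$.

Otherwise, mark the nodes pairwise independently with probability $p$, using a sample space of size $(q/p)^{O(1)}$. Independently choose a test $(A_1,\dots,A_k)$. Let $S$ be the union of the marked nodes. Obtain $\Pi$ from $\langle[q]\rangle$ by replacing $\langle X\rangle$, for each maximal marked node $X$, with
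\[
\langle X\setminus A_1\rangle\langle X\setminus A_2\rangle\cdots\langle X\setminus A_k\rangle .
\]
If $k|S|>\delta q$, \emph{reset} the filter to $(\langle[q]\rangle,\emptyset)$. Each letter lies in a marked node with probability at most $pd\le\delta^2/k$, so a reset has probability at most $\delta$. Properties (i) and (ii) follow. Property (iii) holds with the set $W$ of the test system.

For (iv), let $|y|=V$. Suppose first that $y$ is not strictly increasing, and fix adjacent letters $y_t\ge y_{t+1}$. By (i), $y\preceq\Pi$ forces one of them into $S$. This has probability at most $2\delta$.

Suppose now that $y$ is strictly increasing. Call a node \emph{heavy} if it contains at least $2kg$ letters of $y$. The root is heavy and the leaves are not. So every letter of $y$ lies in a non-heavy child of a heavy node, and there are at least $V/(4kg)\ge1/(p\delta)$ heavy nodes. By Chebyshev's inequality, the probability that none is marked is at most $\delta$.

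Fix a marking that has a heavy marked node and causes no reset. Then some maximal marked node $X$ is heavy. Fix $2k$ disjoint chunks of $g$ consecutive letters in $y|_X$. If $y\preceq\Pi$, then $y|_X$ is a concatenation of $k$ strings, the $a$th of which avoids $A_a$. At most $k-1$ chunks are cut by this factorization, so more than $k$ chunks are each disjoint from a member of the test. The expected number of such chunks is at most $2k\delta$, so this has probability at most $2\delta$. In total, $\Pr[y\preceq\Pi]\le4\delta$.\qed

\section{Derandomized codes: Proof of Lemma~\ref{lem:code}}
Let $K=10q\Gamma$.

(a) Let $\mu$ be a multiple of $1/\delta$ with $e^{-\delta^2\mu/3}\le K^{-2}$ and $\mu=O(\delta^{-2}\log K)$. Form the $C_i$ independently, by keeping each position of $\langle[q]\rangle^{\mu/\delta}$ with probability $\delta$. Call a pair $(i,a)$ \emph{unbalanced} if the number of occurrences of the letter $a$ in $C_i$ is outside the required range. By the Chernoff bound, this has probability at most $2K^{-2}$.

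Fix $y$ of length $\ell$ and embed it greedily, always inspecting the next occurrence of the wanted letter in the periodic string. Each inspection succeeds independently with probability $\delta$, and each failure moves ahead by a whole period. So $y\preceq C_i$ requires $\ell$ successes within $\mu/\delta+\ell$ trials. The expected number of successes in that many trials is at most $(1+2\delta)\mu$, and $\ell\ge(1+\delta)(1+2\delta)\mu$. Hence $\Pr[y\preceq C_i]\le K^{-2}$.

Let $m(y)$ be the number of indices $i$ with $y\preceq C_i$. Then $\E K^{m(y)}\le(1+1/K)^\Gamma\le2$. So
\[
\Phi=\frac1{4q^\ell}\sum_{y\in[q]^\ell}K^{m(y)}+\#\{\text{unbalanced pairs}\}
\]
has expectation less than $1$. An outcome with $\Phi<1$ has no unbalanced pair, and it has
\[
m(y)\le\log(4q^\ell)/\log K=O(\delta^{-2}\log q)\quad\text{for all }y.
\]

We find such an outcome by the method of conditional expectations, deciding one position at a time. Under any partial assignment,
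\[
\E K^{m(y)}=\prod_i\big(1+(K-1)\Pr[y\preceq C_i]\big).
\]
Each probability is computed exactly by dynamic programming on the length of the greedily matched prefix of $y$. The probabilities of being unbalanced are binomial tails. The total time is $q^\ell(K/\delta)^{O(1)}=(q\Gamma)^{O(\delta^{-2}\log q)}$.

(b) Let $\ell$ be the least integer with $q^{\varepsilon\ell/4}\ge K^2$. Then $4q^\ell\le4qK^{8/\varepsilon}\le K^{9/\varepsilon}$. Choose all letters of all the $C_i$ uniformly and independently. For large $q$ and $|y|=\ell$,
\[
\Pr[y\preceq C_i]\le\binom{|C_i|}{\ell}q^{-\ell}\le(eq^{-\varepsilon/2})^\ell\le q^{-\varepsilon\ell/4}\le K^{-2}.
\]
Repeat the argument of (a) with only the first term of $\Phi$. It gives $m(y)\le9/\varepsilon$ for all $y$, in time $q^\ell K^{O(1)}=(q\Gamma)^{O(1)}$.\qed

\end{document}
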